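# Graviton and Radion Production at LHC: Sum Rules and Bounds for PbPb versus pp Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** If gravity propagates in extra dimensions, gravitons and radions can be produced in both pp and PbPb collisions at the LHC. The ratio of the two cross sections was previously obtained numerically, at leading order and for one set of parton distributions. We treat it analytically, for any nucleus $(Z,A)$ and any number $d\ge2$ of extra dimensions. The ratio of total graviton cross sections is $Z^dA^{2-d}$ times a nuclear factor and a QCD correction, for which we derive a formula through order $\alpha_s^2$. For $d=2$ the leading term is $Z^2\simeq6.7\times10^3$, and at leading order the nucleus enters only through its parton momentum fractions. For graviton plus jet production we obtain sum rules in closed form. We also prove a leading order upper bound that holds for arbitrary non-negative parton distributions and becomes sharp at every jet cut when scaling violations are removed. For the radion we prove that DGLAP evolution makes the cross section convex in $\ln s$, whatever the input distributions. This bounds the ratio from both sides, and bounds the PbPb cross section for any nuclear structure.

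## I. Introduction

In models with $d$ large extra dimensions [1] the standard model is confined to a brane, and the graviton appears as a dense tower of Kaluza-Klein modes. Each mode couples through

$$
\mathcal L=-\frac{1}{\bar M_P}\,G_{\mu\nu}T^{\mu\nu}, \tag{1}
$$

where $\bar M_P$ is the reduced Planck mass. The sum over modes replaces $\bar M_P$ by the fundamental scale $M_D$, which may lie in the TeV range. The signal is a jet recoiling against missing momentum [2].

In the Randall-Sundrum model the size of a single warped dimension is a scalar field, the radion $\phi$, which becomes massive when that size is stabilized [3]. It couples to $T^\mu_\mu$ and is produced mainly by gluon fusion [4].

Nayak [5] compared both processes in PbPb collisions at 5.5 TeV per nucleon pair and pp collisions at 14 TeV. That calculation was done at leading order (LO), with CTEQ6 distributions and without nuclear modifications. It gave graviton ratios of 2220 ($d=2$) and 470 ($d=4$) for a 100 GeV jet cut, and a ratio of 1650 for a 100 GeV radion.

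For pp collisions, graviton plus jet production is now known at next-to-leading order (NLO) [6], and inclusive spin-2 production at NLO [7] and NNLO [8]. Work on ions has treated photon fusion and exclusive production [9], Higgs production [10] and the general prospects for new physics [11]. To our knowledge the ratios of Ref. [5] have not been revisited.

In this paper we derive formulas and bounds for these ratios that hold for all parton distributions. Several of the ideas we use are known:

- Scaling in $p_T/\sqrt s$ goes back to Ref. [12].
- Ratios between two energies are sensitive to $d$ [13], and QCD corrections largely cancel in them [14].
- One-loop DGLAP evolution is a random process and preserves positivity [15]. Positivity was recently used to bound the speed of the evolution [16].

The new results are the sum rules (7), the ratio formula (12), the graviton bound (14), and the convexity property (19) with its consequences (22) and (23).

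Section II treats the graviton and section III the radion. Section IV gives the numbers for the LHC, and section V concludes.

## II. Graviton Production at LHC

Let $\sqrt{s_p}$ be the pp energy and $\sqrt{s_A}<\sqrt{s_p}$ the AA energy per nucleon pair. Define

$$
r=\sqrt{s_A/s_p},\qquad \ell=\ln(s_p/s_A).
$$

At fixed magnetic field $r=Z/A$. For any of the cross sections below we write

$$
R\equiv\frac{\sigma_{AA}(s_A)}{\sigma(s_p)}=A^2R_{AA}\,\frac{\sigma(s_A)}{\sigma(s_p)} . \tag{2}
$$

Here $\sigma$ is the pp cross section and $R_{AA}$ is the usual nuclear modification factor at equal energy. Ref. [5] sets $R_{AA}=1$. We use collinear factorization with massless partons, and write $a_s=\alpha_s/2\pi$, $dt=a_s\,d\ln\mu^2$ and $\beta_0=11-2n_f/3$.

For $ij\to kG$ with graviton mass $m$, define

$$
a=-\hat t/\hat s,\quad b=-\hat u/\hat s,\quad z=m^2/\hat s=1-a-b,\quad \rho=ab=p_T^2/\hat s .
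$$

The partonic cross sections of Refs. [2,6] then read $d\hat\sigma/d\hat t=\alpha_sc_{ij}W_{ij}/(\bar M_P^2\hat s\rho)$, with

$$
\begin{aligned}
c_{gg}&=\tfrac3{16}, & W_{gg}&=(1-z+z^2)^2-2\rho(1+z+z^2)+\rho^2,\\
c_{q\bar q}&=\tfrac1{36}, & W_{q\bar q}&=(z+4\rho)(1+z^2-2\rho),\\
c_{qg}&=\tfrac1{96}, & W_{qg}&=\tfrac12(1-z)(8-7z+2z^2+2z^3)-\tfrac32\rho(4+z-z^2).
\end{aligned} \tag{3}
$$

We have averaged $W_{qg}$ over $a\leftrightarrow b$, since our cuts and scales have this symmetry. All the $W_{ij}$ are non-negative in the physical region.

Put $n=d/2$ and $K_d=\Omega_{d-1}/(2M_D^{d+2})$, where $\Omega_{d-1}=2\pi^n/\Gamma(n)$. The number of modes in $dm^2$ is $K_d\bar M_P^2m^{d-2}dm^2$ [2]. The LO cross section for $p_T\ge E$ is therefore

$$
\sigma(s,E)=K_ds^n\sum_{ij}c_{ij}\int\frac{da\,db}{\rho}\,z^{n-1}W_{ij}\int d\tau\,\tau^n\alpha_s(\mu)\,\mathcal L_{ij}(\tau,\mu)\,\theta(\rho\tau s-E^2). \tag{4}
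$$

The sum runs over ordered pairs of partons, and $\mathcal L_{ij}=\int dx_1dx_2f_if_j\,\delta(\tau-x_1x_2)$. Without scaling violations, Eq. (4) would give

$$
\sigma(s_A,E)=r^d\,\sigma(s_p,E/r). \tag{5}
$$

**Sum rules.** Take a fixed scale $\mu$ and weight each event by $p_T^{2\nu}=(\rho\tau s)^\nu$, with $\nu>0$. The $\tau$ integral becomes a product of moments $f_i(N)=\int dx\,x^{N-1}f_i(x)$. If $W_{ij}=\sum w_{pl}z^p\rho^l$, the remaining Dirichlet integrals give

$$
H_{ij}(\nu)=\sum_{p,l}w_{pl}\,\frac{\Gamma(\nu+l)^2\,\Gamma(n+p)}{\Gamma(2\nu+2l+n+p)} . \tag{6}
$$

Hence

$$
\begin{gathered}
\int p_T^{2\nu}d\sigma=2\nu\int_0^\infty dE\,E^{2\nu-1}\sigma(s,E)=K_d\,s^{n+\nu}\,\Xi_\nu(\mu),\\
\Xi_\nu=\alpha_s\sum_{ij}c_{ij}H_{ij}(\nu)\,f_i(n+\nu+1)\,f_j(n+\nu+1).
\end{gathered} \tag{7}
$$

These relations determine the whole spectrum by Mellin inversion. With scale $\mu$ in pp and $r\mu$ in AA, the mean of $R(E)$ with weight $E^{2\nu-1}\sigma(s_p,E)$ is

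$$
\bar R_\nu=A^2r^{d+2\nu}\;\Xi^A_\nu(r\mu)/\Xi^p_\nu(\mu). \tag{8}
$$

Nuclear distributions are always taken per nucleon.

Write $g$ for the gluon moment, $\Sigma=\sum_q(q+\bar q)$ for the quark singlet moment, and $Q=\sum_qq\,\bar q$. As an example, $d=2$ and $\nu=1$ give $H_{gg}=\frac14$, $H_{q\bar q}=\frac13$ and $H_{qg}=\frac56$, so that

$$
\int p_T^2\,d\sigma=\frac{\pi\alpha_ss^2}{M_D^4}\left[\frac{3g^2}{64}+\frac{5g\Sigma}{288}+\frac{Q}{54}\right]_{N=3}.
$$

**Total cross section.** Virtual corrections and mass factorization remove the divergence of Eq. (4) at $E\to0$. For one mode the inclusive cross section is $\hat\sigma_{ij}=\pi z\Delta_{ij}/(16\bar M_P^2)$. At lowest order $\Delta_{gg}=\delta(1-z)$ and $\Delta_{q\bar q}=\frac23\delta(1-z)$. In the $\overline{\rm MS}$ scheme with $\mu=m$, the coefficients of $a_s$ are [7]

$$
\begin{aligned}
\Delta^{(1)}_{gg}&=\tfrac32\Big[\big(\tfrac{4\pi^2}3-\tfrac{203}9+\tfrac{35n_f}{27}\big)\delta(1-z)+16\mathcal D+8\big(\tfrac1z-2+z-z^2\big)l_z\\
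&\qquad\quad-\tfrac{8\ln z}{1-z}-2-\tfrac{22}{3z}+2z+\tfrac{22z^2}3\Big],\\
\Delta^{(1)}_{q\bar q}&=\tfrac{16}9\Big[\big(\tfrac{\pi^2}3-5\big)\delta(1-z)+4\mathcal D-(1+z)l_z-\tfrac{2\ln z}{1-z}+\tfrac4{3z}-\tfrac{4z^2}3\Big],\\
\Delta^{(1)}_{qg}&=\tfrac16\Big[2\big(\tfrac8z-7+2z+2z^2\big)l_z+9-\tfrac{12}z+18z-7z^2\Big].
\end{aligned} \tag{9}
$$

Here $\mathcal D=[\ln(1-z)/(1-z)]_+$ and $l_z=\ln[(1-z)^2/z]$.

The sum over modes takes the moment $N=n+1$ in each of $x_1$, $x_2$ and $z$. Up to power corrections from modes too light for perturbation theory,

$$
\sigma_{\rm tot}=\frac{\pi}{16}K_d\,s^nF,\qquad F=\Phi+a_sX+O(a_s^2), \tag{10}
$$

where

$$
\Phi=g^2+\tfrac43Q,\qquad X=\Psi+\Big(\ln\frac{s}{\mu^2}+\partial_N\Big)\dot\Phi,\qquad \Psi=\sum_{ij}\Delta^{(1)}_{ij}(N)f_i(N)f_j(N). \tag{11}
$$

A dot means $d/dt$ under one-loop evolution. The term containing $\dot\Phi$ is the scale logarithm $\ln(m^2/\mu^2)=\ln(s/\mu^2)+\ln(x_1x_2z)$ written in moment space.

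Now differentiate $\ln F$ with respect to $\ln s$ at fixed $s/\mu^2$. Only the coupling and the distributions vary, so each derivative costs one power of $a_s$. The two-loop coefficient functions therefore contribute first at order $a_s^3$. So does the error of the midpoint rule in $\ln s$. We obtain

$$
\begin{gathered}
R_{\rm tot}=A^2r^d\,R_{AA}\,e^{-\ell\delta},\\
\delta=a_s\frac{\dot\Phi}{\Phi}+a_s^2\left[\frac{\dot\Phi^{(1)}+\dot X-\frac12\beta_0X}{\Phi}-\frac{X\dot\Phi}{\Phi^2}\right]+O(a_s^3).
\end{gathered} \tag{12}
$$

Here $\delta$ is evaluated at $s=\sqrt{s_As_p}$, and $a_s^2\dot\Phi^{(1)}$ is the two-loop part of $d\Phi/d\ln\mu^2$. This gives the energy dependence of the ratio through NNLO. For $r=Z/A$ the prefactor is $A^2r^d=Z^dA^{2-d}$.

For $d=2$ the moments are momentum fractions, and $g+\Sigma=1$. The evolution equations are $\dot g=\frac{16}9\Sigma-\frac{n_f}3g$ and $\dot q=-\frac{16}9q+\frac16g$. Together with the second moments of Eq. (9) they give

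$$
\begin{aligned}
\dot\Phi&=\tfrac{34}9g\Sigma-\tfrac{2n_f}3g^2-\tfrac{128}{27}Q,\\
\Psi&=\big(4\pi^2-\tfrac{85}6+\tfrac{35n_f}{18}\big)g^2-\tfrac{91}{27}g\Sigma+\big(\tfrac{64\pi^2}{27}+\tfrac{104}{81}\big)Q .
\end{aligned} \tag{13}
$$

The LO nuclear cross section is then $\pi^2S\,\Phi_A/(16M_D^4)$, where $\sqrt S=A\sqrt{s_A}$ is the full energy of the two nuclei. It does not depend on how each parton species is distributed in $x$, even if partons with $x>1$ are present.

**A bound at finite jet cut.** Let $\mu^2=\varphi(a,b)\,\hat s$ in Eq. (4), with any symmetric $\varphi\ge\rho$. This includes $\mu=p_T$ [6] and $\mu^2=m^2+p_T^2$ [5]. Assume one-loop evolution and distributions that are non-negative at $\mu=E$. We show that for every $d\ge2$ and $k\ge0$,

$$
\boxed{\;R(E)\le C_{d+2k}\;A^2r^d\,R_{AA}\;\Big\langle\min\big[1,(rp_T/E)^{2k}\big]\Big\rangle\;} \tag{14}
$$

The average is over pp events with $p_T\ge E$ at energy $\sqrt{s_p}$, and equals 1 for $k=0$.

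The constant does not depend on the distributions. With $\bar a_s=a_s(E)$ and $N=1+D/2$,

$$
\begin{gathered}
C_D=\max_{ij}\frac{e^{\bar a_s\kappa_{ij}\ell}}{1-\bar a_sJ_{ij}},\\
\kappa_{ij}=\tfrac12\beta_0-\gamma_i(N)-\gamma_j(N),\qquad J_{ij}=-\gamma_i'(N)-\gamma_j'(N).
\end{gathered} \tag{15}
$$

We require $\bar a_sJ_{ij}<1$, which holds whenever $\alpha_s(E)<0.43$. The $\gamma_i$ are the moments of the diagonal splitting functions. In terms of the harmonic sum $S_1$,

$$
\begin{aligned}
\gamma_g&=6\Big[\tfrac1{N(N-1)}+\tfrac1{(N+1)(N+2)}-S_1(N)\Big]+\tfrac12\beta_0,\\
\gamma_q&=\tfrac43\Big[\tfrac32+\tfrac1{N(N+1)}-2S_1(N)\Big].
\end{aligned}
$$

Both are negative for $N\ge2$, so $\kappa_{ij}>0$.

Equation (14) does not follow from a pointwise correction to Eq. (5), because evolution can reduce a distribution at given $x$ by an arbitrarily large factor. We instead follow the flow of luminosity in the plane of $\ln s$ and $\ln\mu^2$.

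*Proof.* We may assume smooth distributions, since a positive smearing in $\ln x$ commutes with the evolution and can be removed at the end. Fix $i,j,a,b$ and drop these labels. Put

$$
N=n+k+1,\qquad \tau_1=\frac{E^2}{\rho s_A},\qquad h(\tau)=\tau^{n+1}\min[1,(\tau/\tau_1)^k].
$$

Use the coordinates $v=\ln\mu^2$ and $u=\ln s=v-\ln(\varphi\tau)$. The cut becomes $v\ge v_0=\ln(\varphi E^2/\rho)$, and $a_s\le\bar a_s$ in this region. Define

$$
\Lambda(u,v)=e^{\bar a_s\kappa u}\,\alpha_s(\mu)\,h(\tau)\,\mathcal L(\tau,\mu),\qquad I(u)=\int_{v_0}^\infty\Lambda(u,v)\,dv .
$$

At $u_A=\ln s_A$ the cut implies $\tau\ge\tau_1$, so $e^{-\bar a_s\kappa u}I$ is the $\tau$ integral in Eq. (4). At $u_p=\ln s_p$ we have $\tau/\tau_1=(rp_T/E)^2$. There it is the same integral with the weight of Eq. (14) inserted.

Let $P=P_{ii}+P_{jj}$. The off-diagonal terms of the DGLAP equation are non-negative, so at fixed $\tau$

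$$
\partial_v\mathcal L(\tau)\ge a_s\int_0^1\frac{d\zeta}{\zeta}\,P(\zeta)\,\mathcal L(\tau/\zeta).
$$

We have $h(\tau)\ge\zeta^Nh(\tau/\zeta)$, with equality at $\zeta=1$, and $P(\zeta)>0$ for $\zeta<1$. Including the running of $\alpha_s$, the function $\lambda=\alpha_sh\mathcal L$ therefore obeys

$$
\partial_v\lambda(\tau)\ge a_s\Big\{-\kappa\lambda(\tau)+\int\Pi(dw)\,[\lambda(\tau e^w)-\lambda(\tau)]\Big\}. \tag{16}
$$

Here $w=-\ln\zeta>0$, and $\Pi(dw)=\zeta^{N-1}P(\zeta)\,d\zeta$ is a positive measure with $\int w\,\Pi(dw)=J$.

In the new coordinates the derivative at fixed $\tau$ is $\partial_u+\partial_v$, and $\tau\to\tau e^w$ means $u\to u-w$. Since $(\bar a_s-a_s)\kappa\ge0$ and $e^{\bar a_s\kappa w}\ge1$, Eq. (16) gives

$$
(\partial_u+\partial_v)\Lambda\ge a_s\int\Pi(dw)\,[\Lambda(u-w,v)-\Lambda(u,v)]. \tag{17}
$$

Let $I$ take its maximum on $[u_A,u_p]$ at $u_*$. Integrate Eq. (17) over $v\ge v_0$ and $u_*\le u\le u_p$. The function $\Lambda$ vanishes at large $v$ because $\tau\le1$. The $\partial_v$ term thus gives $-\int\Lambda(u,v_0)\,du\le0$ and can be dropped from the left side. With $B(u)=\int_{v_0}^\infty a_s\Lambda\,dv$ we find

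$$
I(u_p)-I(u_*)\ge\int\Pi(dw)\left[\int_{u_*-w}^{u_p-w}B\,du-\int_{u_*}^{u_p}B\,du\right]. \tag{18}
$$

The part of $[u_*,u_p]$ not covered by the shifted interval has length at most $w$. On that part $B\le\bar a_sI(u_*)$, and $B\ge0$ everywhere. The right side is therefore at least $-\bar a_sJ\,I(u_*)$, so

$$
I(u_A)\le I(u_*)\le\frac{I(u_p)}{1-\bar a_sJ}.
$$

Removing the factor $e^{\bar a_s\kappa u}$ produces $e^{\bar a_s\kappa\ell}$, and the prefactor $s^n$ in Eq. (4) produces $r^d$. The remaining weights in Eq. (4) are non-negative and independent of $s$. Summing over $i,j$ and integrating over $a,b$ proves Eq. (14). ∎

If scaling violations are removed, then $C_D=1$, and the limit $k\to\infty$ of Eq. (14) is the equality (5). In this sense the family of bounds is sharp at every cut.

## III. Radion Production at LHC

The coupling $\phi\,T^\mu_\mu/\lambda_\phi$ gives a radion of mass $M$ the LO cross section [4,5]

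$$
\sigma(s)=\sigma_0(M)\,L(Y),\qquad L=\tau\mathcal L_{gg}(\tau,M),\qquad Y=-\ln\tau=\ln(s/M^2).
$$

The factor $\sigma_0$ contains the trace anomaly and the top quark loop. It is independent of $s$ and cancels in the ratio.

Start at a scale $Q_0$ from any non-negative quark and gluon distributions, in a proton or a nucleus, that obey the momentum sum rule. Evolve them to $M$ at one loop, and let $t=\int_{Q_0^2}^{M^2}a_s\,d\ln\mu^2$. We show that if $t\ge0.232$, then $xf_g(x,M)$ is non-increasing in $x$ and

$$
\boxed{\;L(Y)=\int\max(Y-Y',0)\;d\omega(Y'),\qquad d\omega\ge0\;} \tag{19}
$$

In particular the cross section is a non-decreasing convex function of $\ln s$.

*Proof.* Regard $G=xf_g$ and $G_\Sigma=x\sum_q(f_q+f_{\bar q})$ as functions of $y=-\ln x$. The splitting functions act on them by ordinary convolution. With $\zeta=e^{-w}$ and $w>0$, the two kernels we need are

$$
K_{gg}(w)=\frac{6(1-\zeta+\zeta^2)^2}{1-\zeta},\qquad K_{gq}(w)=\tfrac43\big[1+(1-\zeta)^2\big].
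$$

Let $U_t$ be the kernel of the diagonal gluon evolution, $\int e^{-(N-1)w}U_t(dw)=e^{t\gamma_g(N)}$. It is non-negative [15]. Flavor thresholds only multiply it by a positive constant. The gluon equation has the integral form

$$
G(t)=U_t*G(0)+\int_0^tdt'\;K_{gq}*U_{t-t'}*G_\Sigma(t'). \tag{20}
$$

A non-decreasing function remains non-decreasing when convolved with a positive measure. The kernel $K_{gq}$, extended by zero to $w<0$, is non-decreasing. The second term of Eq. (20) is therefore non-decreasing in $y$.

For the first term we show that $U_t$ is itself a non-decreasing function. Frullani's integral gives $\ln(N-1)=\int_0^\infty(e^{-w}-e^{-(N-1)w})\,dw/w$, so

$$
(N-1)\,e^{t\gamma_g(N)}=e^{t\gamma_g(2)}\exp\int_0^\infty dw\,e^{-w}\Big[tK_{gg}(w)-\frac1w\Big]\big(e^{-(N-2)w}-1\big). \tag{21}
$$

Suppose the square bracket is non-negative. By the Lévy-Khintchine formula [17], the right side is then the Laplace transform of a positive measure on $[0,\infty)$. Since $1/(N-1)$ is the transform of the step function, $U_t$ is a step function convolved with a positive measure, as required.

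To check the sign, use $w\ge2(1-\zeta)/(1+\zeta)$ and put $\zeta=\frac12+\eta$. Then

$$
wK_{gg}\ge\frac{12\,(\frac34+\eta^2)^2}{\frac32+\eta}\ge6\,\frac{\frac98+3\eta^2}{\frac32+\eta}\ge6\times0.72 .
$$

The last step holds because $3\eta^2-0.72\,\eta+0.045$ has negative discriminant. The bracket is thus non-negative for $t\ge1/4.32$, and so for $t\ge0.232$.

We have shown that $G=\theta*\omega_1$ with $\omega_1\ge0$. Since $L=G*G$ and $(\theta*\theta)(Y)=\max(Y,0)$, Eq. (19) follows with $\omega=\omega_1*\omega_1$. ∎

For protons $\omega$ is supported on $Y'\ge0$, so $L(Y)/Y$ is non-decreasing. Together with convexity this gives, for $M^2<s_A<s_1<s_2$,

$$
1-\frac{\ln(s_1/s_A)}{\ln(s_2/s_1)}\left[\frac{\sigma(s_2)}{\sigma(s_1)}-1\right]\;\le\;\frac{\sigma(s_A)}{\sigma(s_1)}\;\le\;\frac{\ln(s_A/M^2)}{\ln(s_1/M^2)} . \tag{22}
$$

For a nucleus, let $g_A$ be the gluon momentum fraction at the scale $M$. Equation (19) implies

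$$
g_A^2=\int e^{-Y}L(Y)\,dY=\int e^{-Y'}d\omega(Y').
$$

Since $we^{-w}\le1/e$, it also implies $e^{-Y}L(Y)\le g_A^2/e$. Therefore

$$
\sigma_{AA\to\phi}\le\frac{g_A^2}{e}\,\frac{S}{M^2}\,\sigma_0(M). \tag{23}
$$

The input distributions here may contain any amount of shadowing or antishadowing, and partons with $x$ up to $A$. Equations (19), (22) and (23) apply equally to any other narrow state produced by gluon fusion.

## IV. Results and Discussions

We take $A=208$, $\sqrt{s_A}=5.5$ TeV and $\sqrt{s_p}=14$ TeV, so that $r^2=0.1543$ and $\ell=1.869$. All numbers below follow by substitution in the formulas above. No numerical integration over parton distributions was performed.

The table shows Eq. (14) at $k=0$, for $n_f=5$ and $\alpha_s(E)\le0.12$. This covers every cut $E\ge100$ GeV. In each case the maximum in Eq. (15) comes from the $gg$ channel.

| $d$ | $A^2r^d$ | $\kappa_{gg}$ | $J_{gg}$ | $C_d$ | Upper bound on $R(E)/R_{AA}$ |
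|---|---|---|---|---|---|
| 2 | 6677 | 7.17 | 14.32 | 1.78 | $1.19\times10^4$ |
| 4 | 1031 | 15.57 | 5.34 | 1.95 | $2.01\times10^3$ |
| 6 | 159 | 19.77 | 3.39 | 2.17 | $3.5\times10^2$ |

The bounds lie far below $A^2=43264$, and the graviton ratios of Ref. [5] respect them. At high cuts one should take $k>0$, which brings in the fall of the pp spectrum. The cost is mild, because $C_D$ grows only as $D^{12\bar a_s\ell}\simeq D^{0.43}$.

The second column is the leading term of the total ratio (12). To illustrate the corrections for $d=2$, take the typical values $g=0.47$, $Q=0.014$ and $a_s=0.017$. Then $\Phi=0.24$, $\dot\Phi=0.14$ and $\Psi=7.2$. The first order correction is only $-2\%$, because the momentum fractions are near their fixed point. The second order term proportional to $\beta_0\Psi$ is $+6\%$, so the NNLO formula is needed to fix even the sign of the correction. The full second order term also involves $N$ derivatives of the moments, and we have not evaluated it.

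Evolution damps nuclear effects on the momentum fractions. One-loop running from $\alpha_s(M_Z)=0.118$ gives $t=0.101$ between $Q_0=1.3$ GeV and $m_b=4.5$ GeV, and $t=0.152$ between $m_b$ and 100 GeV. A shift of $g$ at $Q_0$ is multiplied by

$$
\exp\Big[-\int\big(\tfrac{16}9+\tfrac{n_f}3\big)dt\Big]=0.43 .
$$

For example, a nuclear shift of 0.02 changes $g^2$ by 4%. Even an arbitrary input $0\le g\le1$ gives $0.30\le g_A\le0.74$ at 100 GeV and above.

The total $t=0.25$ also meets the condition of section III for all $M\ge100$ GeV. Equation (23) then gives

$$
\sigma_{AA\to\phi}\le0.21\,\sigma_0\,S/M^2
$$

with no information about the nucleus. Equation (22) with $s_1=s_p$ bounds the radion ratio by $0.82$, $0.65$ and $0.40$ times $A^2R_{AA}$ for $M=0.1$, 1 and 3 TeV.

Equation (22) becomes much tighter when pp results at other energies are used. For gluon fusion at $M=125$ GeV, Ref. [14] gives $\sigma(8\,{\rm TeV})/\sigma(7\,{\rm TeV})=1.27$ and $\sigma(14\,{\rm TeV})/\sigma(7\,{\rm TeV})=3.26$. These lead to

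$$
6.8\times10^3\lesssim R/R_{AA}\lesssim1.25\times10^4 . \tag{24}
$$

This is an estimate, since NNLO ratios have been inserted in an LO inequality. It can be checked against the Higgs cross sections of 500 nb in PbPb, which is mostly gluon fusion [10], and 54.7 pb for gluon fusion in pp [18]. Their ratio is about $9\times10^3$. Both results indicate that the value 1650 quoted in Ref. [5] for a 100 GeV radion is too small by a factor of four or more.

Large cross section ratios do not imply large event samples. The planned luminosities are 13 nb$^{-1}$ for PbPb [11] and 3 ab$^{-1}$ for pp. For the cases in the table, the PbPb monojet yield is at most $5.2\times10^{-5}R_{AA}$ times the pp yield. For radions above 100 GeV the factor is at most $1.6\times10^{-4}R_{AA}$.

For $d=2$ the nuclear factor can be eliminated. The ATLAS limit $M_D>11.2$ TeV [19] gives a total LO PbPb cross section below $20\,\Phi_A$ nb. The momentum sum rule implies $\Phi_A\le g_A^2+(1-g_A)^2/3\le1$. At this order the whole PbPb sample thus contains at most 260 gravitons before any cut, whatever the nuclear distributions. For $\Phi_A=0.24$ the limit is about 60. The PbPb mode is therefore not the graviton factory suggested in Ref. [5].

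These results have the following limitations. The inequalities are proved at LO with linear one-loop evolution, and the proofs do not extend directly to higher orders, where the kernels are not positive. The factor $R_{AA}$ remains an input for the ratios at fixed cut or fixed radion mass. As in Ref. [5], the effective theory is used without truncation at large $\hat s$. Unlike Ref. [5], we impose no rapidity cut.

## V. Conclusion

We have obtained analytic formulas and bounds for graviton and radion production in nuclear collisions relative to pp collisions. The total graviton ratio is $Z^dA^{2-d}R_{AA}$, with an energy dependent QCD correction given through NNLO by Eq. (12). For two extra dimensions the leading term is $Z^2$, and the LO nuclear factor depends only on momentum fractions.

With a jet cut, the ratio obeys the sum rules (8) and the bound (14), for arbitrary non-negative parton distributions. For the radion, evolution makes the cross section convex in $\ln s$. This brackets the ratio and limits the PbPb cross section for any nuclear structure. It indicates a ratio of order $10^4$ for a radion mass near 125 GeV.
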